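\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exam}[prop]{Example}
\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Sing}{{\rm Sing}\,}
\newcommand{\step}[1]{\bigskip\noindent{\it #1}\par\medskip\noindent}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Homotopy groups of the complements to composite singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f=h\circ\phi$, where $h$ is any reduced function germ and $\phi$ is a map germ defined on $\CC^{n+1}$, or on a complete intersection of this dimension. Let $\Sigma$ be the locus where $\phi$ is not transversal to the limits of tangent hyperplanes to the levels of $h$. We prove that $\phi$ induces an $(n-\dim\Sigma)$-connected map of the local complements to $f=0$ and $h=0$, and that the connectivity is exactly the predicted one at a general point of every component of $\Sigma$. If $\Sigma$ is a point, the Milnor fiber of $f$ is a wedge of $n$-spheres and of the Milnor fiber of a generic linear pull back of $h$. Libgober's vanishing theorem for isolated non-normal crossings is the first of these statements for $h=z_1\cdots z_r$. We also extend that theorem to unions of arbitrarily singular hypersurfaces and to arbitrary ambient germs.
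\end{abstract}

\section{Introduction}

The complement to a smooth hypersurface in a small ball is homotopy equivalent to a circle. Milnor's theory \cite{Milnor} says that an isolated singular point of a hypersurface in $\CC^{n+1}$ changes this picture only from dimension $n$ on. The homotopy groups below $\pi_n$ stay the same, $\pi_n$ always changes, and the Milnor fiber is a wedge of $n$-spheres. For a singular locus of dimension $s$ the first statement holds below $\pi_{n-s}$ (cf. \cite{KM}).

Libgober \cite[Theorem 2.2]{Lib}, building on the work of L\^e and K.~Saito \cite{LS} on the fundamental group, replaced the smooth hypersurface by a normal crossing divisor. He showed that if $n\ge2$ and $r$ hypersurface germs in $\CC^{n+1}$ are smooth and transversal away from the origin, then the complement to their union has $\pi_1=\ZZ^r$ and $\pi_k=0$ for $2\le k<n$. Dimca and Libgober \cite{DL} extended this to isolated complete intersection singularities in place of $\CC^{n+1}$. For an arbitrary isolated singularity they proved that the meridians are central. They also considered pull backs of arbitrary hyperplane arrangements, and for these they determined the homology in the same range.

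In this paper we prove all three of Milnor's statements with an {\it arbitrary} hypersurface germ $h=0$ in $\CC^p$ as the model. Let $\phi:(\CC^{n+1},0)\to(\CC^p,0)$ and $f=h\circ\phi$. Write $U_f,U_h$ for the local complements and $F_f,F_h$ for the Milnor fibers. The place of the non-normal crossing locus is taken by the characteristic locus $\Sigma$ of $\phi$ (definition \ref{char}). We show that
$$\pi_k(U_f)\cong\pi_k(U_h)\qquad{\rm for}\ \ k<n-\dim\Sigma .$$
This bound is exact for every pair $(h,\phi)$: at a general point of a component of $\Sigma$ of dimension $s$, the local isomorphism fails in degree $n-s$. If $\Sigma$ is a point, we describe the whole homotopy type of the Milnor fiber:
$$F_f\simeq F_{h\circ L}\vee S^n\vee\dots\vee S^n ,$$
where $L$ is a generic linear map. One consequence is that the smoothness of the components can be dropped from Libgober's theorem. For transversal hypersurfaces with any singularities, the homotopy groups of the complement to the union are, in the same range, the products of those of the individual complements. The first and the third statements extend to any ambient germ.

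The proofs in \cite{Lib} and \cite{DL} pass from homology to homotopy by showing that $\pi_1$ is abelian and acts trivially in low degrees. Both facts fail for a general model. We use instead Morse theory on a Milnor fiber, in the manner of \cite{Hamm}, \cite{HL}, applied to the equations of the graph of $\phi$. Passing to a graph or a diagonal is a standard device in connectedness theorems (cf. \cite{FL}). For $\phi$ transversal to a Whitney stratification off the origin, it makes our connectivity statement a close relative of the local Lefschetz theorems of \cite{HL2}, \cite{GM}. For a single equation see also L\^e's attaching theorem \cite{Le73} and its conormal version \cite{Massey}.

The closest predecessors of the bouquet decomposition are the following. N\'emethi \cite{Nem} described $F_f$ when $p=2$ and $\phi$ defines an isolated complete intersection singularity. Siersma \cite{Siersma} and Tib\u ar \cite{Tibar} treated functions with an isolated singularity on singular spaces. Fern\'andez de Bobadilla \cite{Bob} split off a wedge of spheres from the Milnor fibers of certain non isolated singularities. The idea of trading the equations of a graph for linear forms, one at a time, is taken from \cite{Tibar} and from Zach \cite{Zach}, who applied it to stabilizations of determinantal varieties. The image of $H^*(F_h)$ in $H^*(F_f)$ was studied by Damon \cite{Damon}.

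The paper is organized as follows. Section \ref{prelim} contains the statements and the tools. Connectivity is proved in section \ref{conn}, its exactness in section \ref{nonvan} and the bouquet decomposition in section \ref{bouq}. In the last section we count the spheres for isolated non-normal crossings, discuss other models, and show that the restrictions in the exactness statement cannot be removed.

\section{Preliminaries.}\label{prelim}

\subsection{Complements to composite germs}

Throughout, $B_\epsilon$ is a small closed ball about the origin and $Z^\circ$ is the smooth part of a reduced space $Z$. A map is $k$-connected if, for all base points, it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

Let $Y\subset(\CC^q,0)$ be a reduced germ of pure dimension $n+1\ge2$. Let $\phi:(Y,0)\to(\CC^p,0)$ be holomorphic and let $h:(\CC^p,0)\to(\CC,0)$ be reduced. We assume that $f=h\circ\phi$ does not vanish identically on any component of $Y$, and put
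$$X=f^{-1}(0),\qquad U_f=B_\epsilon\cap Y^\circ-X,\qquad F_f=B_\epsilon\cap Y^\circ\cap f^{-1}(\eta),$$
where $0<|\eta|\ll\epsilon$. The spaces $U_h$ and $F_h$ are defined in the same way. By the conical structure, $U_f$ is homotopy equivalent to its intersection with $\partial B_\epsilon$. Since $h$ is reduced, $F_h$ is connected.

\begin{dfn}\label{char}
If $h(z)=0$, let $\Lambda_z(h)$ be the set of limits of covectors $\nu_i\,dh(z_i)$, where $\nu_i\in\CC$, $z_i\to z$ and $h(z_i)\ne0$. If $h(z)\neq0$, let $\Lambda_z(h)=\{0\}$. The characteristic locus $\Sigma$ consists of $\Sing Y$ and of the points $y\in Y^\circ$ such that $\xi\circ d\phi(y)=0$ for some non zero $\xi\in\Lambda_{\phi(y)}(h)$.
\end{dfn}

Every Whitney stratification of $h^{-1}(0)$ satisfies Thom's condition \cite{BMM}, i.e. $\Lambda_z(h)$ annihilates the tangent space to the stratum through $z$. Hence a point of $Y^\circ$ at which $\phi$ is transversal to such a stratification is not in $\Sigma$.

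\begin{theo}\label{main}
Let $Y$ be a complete intersection with $\Sing Y\subset X$, for example $Y=\CC^{n+1}$.

(a) The map $\phi:U_f\to U_h$ is $(n-\dim\Sigma)$-connected. It is a homotopy equivalence if $\Sigma$ is empty.

(b) Let $\Sigma_0$ be an irreducible component of $\Sigma$ and $k=n-\dim\Sigma_0$. For $y$ in a dense open subset of $\Sigma_0$, the map of the local complements at $y$ and $\phi(y)$ is $k$-connected and is not $(k+1)$-connected. If $k\ge1$, its kernel on $\pi_k$ contains an element of infinite order.

(c) If $\Sigma\subset\{0\}$ and $L:\CC^{n+1}\to\CC^p$ is a generic linear map, then for some $\mu\ge0$
$$F_f\simeq F_{h\circ L}\vee\bigvee_{1}^{\mu}S^n .$$
If moreover $p\le n+1$, then $F_{h\circ L}\simeq F_h$, and $\mu=0$ if and only if $\Sigma$ is empty.
\end{theo}

\begin{theo}\label{anyY}
For arbitrary $Y$ the map $({\rm id},\phi):U_f\to(B_\epsilon\cap Y^\circ)\times U_h$ is $(n-\dim\Sigma)$-connected. If $Y$ is irreducible and $\Sigma\subset\{0\}$, then $F_f$ is homotopy equivalent to a wedge of $F_{h\circ L|Y}$ and $n$-spheres, where $L:\CC^q\to\CC^p$ is a generic linear map.
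\end{theo}

The extension to singular components is the following.

\begin{coro}\label{product}
Let $f=f_1\cdots f_r$, where $f_i:(\CC^{n+1},0)\to(\CC,0)$ are reduced germs with arbitrary singularities. Let $\Sigma$ be the set of $x$ at which $\xi_1+\dots+\xi_r=0$ for some $\xi_i\in\Lambda_x(f_i)$, not all zero. Then
$$\pi_k(U_f)\longrightarrow\pi_k(U_{f_1})\times\dots\times\pi_k(U_{f_r})$$
is bijective for $k<n-\dim\Sigma$ and surjective for $k=n-\dim\Sigma$. If $\Sigma=\{0\}$, its kernel for $k=n$ is infinite.
\end{coro}

\pf Apply theorem \ref{main} to $h(x^1,\dots,x^r)=\prod f_i(x^i)$ and the diagonal map $\phi$. We only have to check that
\begin{equation}\label{prodlambda}
\Lambda_{(x^1,\dots,x^r)}(h)=\Lambda_{x^1}(f_1)\times\dots\times\Lambda_{x^r}(f_r).
\end{equation}
For any germ $u$, the \L ojasiewicz inequality shows that $|du/u|\to\infty$ as $u\to0$. So at every point $\Lambda(u)$ is the set of limits of $\gamma\,du/u$ with $0\ne\gamma\to0$. Since $dh/h=(df_i/f_i)_i$, the left side of (\ref{prodlambda}) lies in the right side. Conversely, by curve selection each element of $\Lambda_{x^i}(f_i)$ is such a limit along a holomorphic arc. On this arc $\gamma$ is a non constant holomorphic function, so it takes all small values. Hence one sequence of values of $\gamma$ can be used for all $i$. \epf

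By (\ref{prodlambda}), for $h=z_1\cdots z_r$ the set $\Lambda_z(h)$ is spanned by the $dz_i$ with $z_i=0$. For $\phi=(f_1,\dots,f_r)$, therefore, $\Sigma$ is the locus where the hypersurfaces $f_i=0$ fail to be smooth and transversal. As $U_h\simeq(S^1)^r$, theorem \ref{main}(a) contains the vanishing theorems of \cite{Lib} and \cite{DL}.

\subsection{Passing to the graph}\label{graph}

We shall work in the following setting. Let $M\subset(\CC^N,0)$ be a reduced pure dimensional germ. Let $h$ be a function vanishing at $0$ but not on any component of $M$, and let $V=M\cap h^{-1}(0)$. All balls are taken inside a representative in which $dh\ne0$ on $M^\circ-V$. For $x\in M^\circ$ define $\Lambda_x\subset T^*_xM$ as in definition \ref{char}. The union of the $\Lambda_x$ is closed in $T^*M^\circ$.

For a tuple $g=(g_1,\dots,g_c)$ of holomorphic functions put
$$A=A(g)=M\cap g^{-1}(0),\qquad n=\dim M-c-1 .$$
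We assume $g(0)=0$, except for perturbations of a given tuple. Let $\Sigma(g)$ be the set of $x\in A$ such that either $x\in\Sing M$, or $a\cdot dg\in\Lambda_x$ for some non zero $a\in\CC^c$. This set is analytic, because the relative conormal space of $h|M$ is analytic and $\PP^{c-1}$ is compact. Outside of $\Sigma(g)$ the space $A$ is smooth of dimension $n+1$.

There are two ways to put $\phi$ in this form, with $h=h(z)$:

\medskip
(I) $M=Y\times\CC^p$ and $g=z-\phi(y)$.

(II) If $Y$ is a complete intersection with equations $e=0$, then $M=\CC^q\times\CC^p$ and $g=(e(y),z-\phi(y))$.

\medskip\noindent
In both cases $A$ is the graph of $\phi$, $A^\circ\subset M^\circ$ and $\Lambda_{(y,z)}=0\times\Lambda_z(h)$. It follows that $\Sigma(g)$ corresponds to $\Sigma$.

For a subgerm $Z\subset M$ write $U(Z)=B_\epsilon\cap Z^\circ-V$ and $F(Z)=B_\epsilon\cap Z^\circ\cap h^{-1}(\eta)$, with $0<|\eta|\ll\epsilon\ll1$. Up to homotopy, the inclusion $U(A)\subset U(M)$ is the map of theorem \ref{anyY} in case (I), and the map of theorem \ref{main} in case (II). By the stratified fibration theorem \cite{Le77}, $U(Z)$ is homotopy equivalent to its part over a small punctured disk, and this part is fibered with fiber $F(Z)$. Hence an inclusion $U(Z_1)\subset U(Z_2)$ has the same connectivity as $F(Z_1)\subset F(Z_2)$, and $\pi_k(F(Z))$ injects into $\pi_k(U(Z))$ for $k\ge1$. So it is enough to study the Milnor fibers.

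\subsection{Stratifications and regular points}

Let $\rho(x)=|x|^2$. Let $w$ be a tuple of functions whose zero set on $M$ is $\Sing M$; if $M$ is smooth take $w=1$. We need a slight strengthening of Thom's condition.

\begin{lem}\label{thom}
There is a complex analytic Whitney stratification of $M$, compatible with $V$, $\Sing M$, $\{0\}$ and any given finite set of subgerms, with the following property. Let $x_i\in M^\circ-V$ converge to a point $x$ of a stratum $S\subset V$. Let linear forms $\xi_i$ on $\CC^N$ converge to $\xi$, and suppose that
$$\xi_i=\nu_i\,dh+\kappa_i\,\partial\log|w|^2\quad\mbox{on } T_{x_i}M,\qquad\kappa_i\to0 .$$
Then $\xi$ vanishes on $T_xS$. In particular, for all $x\in M^\circ$ the set $\Lambda_x$ annihilates the tangent space to the stratum through $x$.
\end{lem}

\pf Let $\pi:\tilde M\to M$ be a resolution on which $h$ and the ideal $(w)$ define divisors whose union $E$ has simple normal crossings. Stratify the proper map $\pi$ (cf. \cite[I.1.7]{GM}), compatibly with the given subsets of $M$ and with the components of $E$. Thus each stratum of $\tilde M$ is mapped submersively to a stratum of $M$.

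Passing to a subsequence, lift the $x_i$ to points converging to $\tilde x\in E$. In suitable coordinates at $\tilde x$ we have $E=\{u_1\cdots u_k=0\}$, $h\circ\pi=u^\alpha$ and $|w\circ\pi|^2=|u^\beta|^2v$. Here $v$ is smooth and positive, and the monomials involve only $u_1,\dots,u_k$. For $j>k$ we get $\pi^*\xi_i(\partial/\partial u_j)=\kappa_i\,\partial\log v/\partial u_j\to0$. So $\pi^*\xi$ vanishes on the tangent space at $\tilde x$ to $\{u_1=\dots=u_k=0\}$. The image of this space under $d\pi$ contains $T_xS$. \epf

Unless stated otherwise, we use such stratifications compatible with the sets $A(g)$ under discussion. Then $dg$ vanishes on the strata contained in $A(g)$.

We shall also use a standard consequence of the curve selection lemma (cf. \cite[Corollary 3.4]{Milnor}). Let $u$ be a tuple vanishing at $0$, let $x\ne0$ be a point of a stratum $S$ close to the origin, and let $t,\lambda\ge0$. Then
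\begin{equation}\label{arc}
t\,\partial|u|^2+\lambda\,\partial\rho=0\ \mbox{ on } T_xS\quad\Longrightarrow\quad\lambda=0\ \mbox{ and }\ t\,u(x)=0 .
\end{equation}
Indeed, along an analytic arc leaving the origin $\rho$ has positive derivative, and so does $|u|^2$ unless it is identically zero.

\begin{lem}\label{bertini}
For almost all linear forms $\ell$ one has $\Sigma(g,\ell)\subset\Sigma(g)\cup\{0\}$.
\end{lem}

\pf By Sard's theorem, for almost all $\ell$ zero is a regular value of $\ell$ on each stratum other than $\{0\}$. Suppose that $a\cdot dg+b\,d\ell\in\Lambda_x$ at a point $x\ne0$ of $A(g,\ell)-\Sigma(g)$. Restricting to the stratum through $x$ gives $b=0$, and then $a=0$. \epf

Call a point $x\in A(g)$ {\it regular} for $g$ if $x\in M^\circ$ and no non trivial complex combination of $dg_1,\dots,dg_c,\partial\rho$ lies in $\Lambda_x$. For fixed $\epsilon$ put
$$P(g,\eta)=A(g)\cap B_\epsilon\cap h^{-1}(\eta).$$
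We call $P(g,\eta)$ singular if it meets $\Sing M$, or if $dg_1,\dots,dg_c,dh$ are dependent on $T_xM$ at one of its points. Closeness of tuples is understood uniformly on a neighborhood of $B_\epsilon$.

\begin{lem}\label{regular}
(i) If $\Sigma(g)\subset\{0\}$, all points of $A(g)-\{0\}$ near the origin are regular.

(ii) Let $K=\{\epsilon'\le|x|\le\epsilon\}$, with $0<\epsilon'\le\epsilon$, and suppose that all points of $A(g)\cap K$ are regular. There is $\eta_0>0$ such that, for all $g'$ close to $g$, the points of $A(g')\cap K$ are regular for $g'$, and at those with $0<|h|\le\eta_0$ the forms $dg'_1,\dots,dg'_c,dh,\partial\rho$ are independent on $T_xM$.

(iii) Suppose that all points of $A(g)\cap B_\epsilon-\{0\}$ are regular. Then $P(g,\eta)$ is diffeomorphic to $F(A(g))$ for small $\eta\ne0$. Let $g^t$ be a holomorphic family with $g^0=g$, let $T$ be a small ball of parameters and $D^*$ a small punctured disk. Then the set $\Delta$ of $(t,\eta)$ with singular $P(g^t,\eta)$ is a closed analytic subset of $T\times D^*$ disjoint from $0\times D^*$, and over its complement the $P(g^t,\eta)$ form a locally trivial fibration. For each $t\in T$ the set $\Sigma(g^t)\cap B_\epsilon$ is finite, and $(t,\eta)\notin\Delta$ for all sufficiently small $\eta$.
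\end{lem}

\pf (i) If $a\cdot dg+\lambda\,\partial\rho\in\Lambda_x$, restriction to the stratum and (\ref{arc}) give $\lambda=0$. Then $a=0$.

(ii) Otherwise there are $g^{(i)}\to g$ and points $x_i\in A(g^{(i)})\cap K$ converging to a regular point $x$, with non trivial combinations $a_i\cdot dg^{(i)}+\lambda_i\partial\rho$ of one of two kinds. Either they lie in $\Lambda_{x_i}$, or they are multiples of $dh(x_i)$ with $0\ne h(x_i)\to0$. Normalizing $|a_i|+|\lambda_i|=1$ and passing to the limit contradicts the regularity of $x$.

(iii) By (ii), for small $\eta$ the function $\rho$ has no critical points on $P(g,\eta)$ outside of a given smaller ball. This gives the first claim. Next apply (ii) to $K=\partial B_\epsilon$. The singular points of the $P(g^t,\eta)$ form an analytic set which stays off the boundary, and hence is proper over $T\times D^*$. So $\Delta$ is analytic by Remmert's theorem, and Ehresmann's theorem applies over its complement. The analytic set $\Sigma(g^t)$ misses $\partial B_\epsilon$, so its part in $B_\epsilon$ is finite. On the rest of $A(g^t)\cap B_\epsilon$ the function $h$ has finitely many critical values. This gives the last claim and, for $t=0$, the choice of $D^*$. \epf

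\subsection{Morse theory with boundary}

Let $P$ be the intersection of $B_\epsilon$ with a locally closed complex submanifold of $\CC^N$. Let $\psi:P\to[-\infty,\infty)$ be proper, and smooth where it is finite. We consider the following condition at a point $x\in P\cap\partial B_\epsilon$:

\medskip
$(*)$ {\it no non trivial combination of $d\psi$ and $d\rho$ with non negative coefficients vanishes on $T_xP$.}

\begin{lem}\label{morse}
Let $\alpha<\beta$ be regular values of $\psi$, and assume $(*)$ at all boundary points with $\alpha\le\psi\le\beta$. Then up to homotopy $\{\psi\le\beta\}$ is obtained from $\{\psi\le\alpha\}$ by attaching finitely many cells, and no cells are needed if $\psi$ has no critical values in $[\alpha,\beta]$. If at each point the Levi form of $\psi$ is non positive on a complex subspace of dimension $k$, the cells have dimension at least $k$. If $\psi$ is pluriharmonic, they have dimension $\dim_\CC P$.
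\end{lem}

\pf By $(*)$, the critical set in $\psi^{-1}[\alpha,\beta]$ is a compact subset of the interior. Add to $\psi$ the real part of a small generic linear form, cut off outside of a neighborhood of this set. We obtain a Morse function, and near its critical points the Levi form is unchanged. By $(*)$, at each boundary point there is a vector along which both $\psi$ and $\rho$ decrease. So there is a descending gradient-like field pointing into $P$ along the boundary, and the usual argument attaches one cell for each critical point.

Let $H$ be the Hessian at a critical point. The Levi form is a positive multiple of $H(v)+H(iv)$. If the index is less than $k$, then $H$ is positive definite on a real subspace $W$ of codimension less than $k$. The Levi form is then positive definite on $W\cap iW$, which has complex codimension less than $k$. This is a contradiction. In the pluriharmonic case apply this estimate to both $H$ and $-H$. \epf

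\begin{lem}\label{boundary}
Let $g$ and $u$ be tuples with $\Sigma(g,u)\subset\{0\}$. Suppose that either $g$ is the empty tuple or $\Sigma(g)\subset\{0\}$. Fix a small $\epsilon$. If $g'$ is close to $g$, and $\kappa\ge0$ and $\eta\ne0$ are small, then the function
$$\psi=\log|u|^2-\kappa\log|w|^2$$
on $P(g',\eta)\cap M^\circ$ satisfies $(*)$ at all boundary points where $u\ne0$.
\end{lem}

\pf By lemma \ref{regular}, $P(g',\eta)\cap M^\circ$ is cut out transversally near the boundary. If the claim fails, there are $g^{(i)}\to g$, $\kappa_i\to0$ and points $x_i\to x\in A(g)\cap V\cap\partial B_\epsilon$, with relations
$$a_i\cdot dg^{(i)}+b_i\cdot du+\lambda_i\,\partial\rho=\nu_i\,dh+t_i\kappa_i\,\partial\log|w|^2\quad\mbox{on }T_{x_i}M .$$
Here $t_i,\lambda_i\ge0$ are not both zero and $b_i=t_i\overline{u(x_i)}/|u(x_i)|^2$. Normalize so that $|a_i|+|b_i|+\lambda_i=1$. Then $t_i=|b_i||u(x_i)|$ is bounded. By lemma \ref{thom}, a limit $\xi=a\cdot dg+b\cdot du+\lambda\,\partial\rho$ of the left sides vanishes on the stratum $S$ through $x$. Moreover $\xi\in\Lambda_x$ if $x\in M^\circ$.

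If $u(x)=0$, then $x\in M^\circ$, and $dg$ and $du$ vanish on $S$. So $\lambda=0$ by (\ref{arc}), and $x\in\Sigma(g,u)$, which is impossible. If $u(x)\ne0$, then $b$ is a non negative multiple of $\overline{u(x)}$, and (\ref{arc}) gives $b=0$ and $\lambda=0$. So $a\ne0$, the tuple $g$ is not empty and $x\in\Sigma(g)$. This is impossible as well. \epf

\section{Comparison of homotopy groups.}\label{conn}

In this section we prove theorem \ref{main}(a) and the first part of theorem \ref{anyY}. We use the setting of \ref{graph}, with $n\ge0$ and $c\ge1$.

\step{Step 1. If $\Sigma(g)\subset\{0\}$, the inclusion $F(A)\subset F(M)$ is $n$-connected. If $\Sigma(g)$ is empty, it is a homotopy equivalence.}
Fix a small $\epsilon$, and then small $\kappa>0$ and $\eta\ne0$. Consider
$$G=|w|^{-\kappa}g:F(M)\to\CC^c,\qquad\psi=\log|G|^2=\log|g|^2-\kappa\log|w|^2 .$$
The map $G$ is proper, since $g$ does not vanish on $\Sing M-\{0\}$. By lemma \ref{regular}, zero is a regular value of $G$ and of its restriction to the boundary. Hence for $\alpha\ll0$ the set $\{\psi\le\alpha\}$ is the product of $F(A)$ and a ball. Lemma \ref{boundary}, applied to the empty tuple and $u=g$, gives $(*)$ at all boundary points outside of $F(A)$.

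The Levi form of $\log|g|^2$ is the pull back of the Fubini--Study form under $[g]:F(M)-F(A)\to\PP^{c-1}$, and $\log|w|^2$ is plurisubharmonic. So the Levi form of $\psi$ is non positive on the kernel of the differential of $[g]$. This kernel has dimension at least
$$(\dim M-1)-(c-1)=n+1 .$$
By lemma \ref{morse}, the inclusion $F(A)\subset\{\psi\le\beta\}$ is $n$-connected for each regular value $\beta$. These sets exhaust $F(M)$, which proves the first claim.

If $\Sigma(g)$ is empty, then $M$ is smooth and $w=1$. At a critical point of $\psi$ a non trivial combination of the $dg_j$ is a multiple of $dh$. Such points cannot accumulate at the origin, since $0\notin\Sigma(g)$. So for small $\epsilon$ no cells are attached.

\step{Step 2. End of the proof.}
Let $(M,g)$ be as in (I) or (II), and let $s=\dim\Sigma(g)>0$. Since $\Sigma\subset X\cup\Sing Y$, we have $s\le n$. The germ $A$ can itself serve as the ambient space in \ref{graph}. For the empty tuple its characteristic locus is $\Sing A$, which lies in $\Sigma(g)$.

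Apply lemma \ref{bertini} $s$ times, in $M$ and in $A$ simultaneously. We obtain linear forms $\ell=(\ell_1,\dots,\ell_s)$ such that both $\Sigma(g,\ell)$, computed in $M$, and $\Sigma(\ell)$, computed in $A$, lie in $\Sigma(g)\cap\ell^{-1}(0)=\{0\}$. Let $C=A\cap\ell^{-1}(0)$. By step 1 the inclusions $F(C)\subset F(A)$ and $F(C)\subset F(M)$ are $(n-s)$-connected. Hence $F(A)\subset F(M)$ is $(n-s)$-connected, and so is $U(A)\subset U(M)$. \epf

\section{Homotopy non-vanishing.}\label{nonvan}

Theorem \ref{main}(b) will be deduced from the following.

\begin{prop}\label{sphere}
Let $M=\CC^N$, $n\ge0$ and $\Sigma(g)=\{0\}$. Then $F(A)$ contains an embedded $n$-sphere which is null-homotopic in $F(M)$ and has infinite order in $H_n(F(A),\ZZ)$.
\end{prop}

\step{Step 1. A small deformation of $F(A)$ inside $F(M)$ has a node.}
Apply lemma \ref{regular}(iii) to $g^t=g+t$, where $t$ runs over a small ball $T$ in the space of polynomial maps $\CC^N\to\CC^c$ of degree at most two. After a linear change of the $g_j$ we have $dg_1(0)\in\Lambda_0$. So $\nu_i\,dh(x_i)\to dg_1(0)$ for some $x_i\to0$ with $h(x_i)\ne0$. Fix a large $i$ and put $\eta=h(x_i)\in D^*$. There is $t\in T$ with
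$$g^t(x_i)=0,\qquad dg^t_1(x_i)=\nu_i\,dh(x_i).$$
The rest of the 2-jet of $g^t$ at $x_i$ can be varied freely. So we may assume that $dh,dg_2^t,\dots,dg^t_c$ are independent at $x_i$, and that $x_i$ is a non degenerate critical point of $g_1^t$ on
$$Z=\{x:\ |x|<\epsilon,\ h=\eta,\ g^t_2=\dots=g^t_c=0\}.$$
Adding small generic constants to $g_2^t,\dots,g_c^t$, we make $Z$ transversally cut out at all its points. The non degenerate critical point persists, and adding a constant to $g_1^t$ we keep its critical value equal to zero.

Thus $Z$ is a stably parallelizable manifold of complex dimension $n+1$. By Sard's theorem and the analyticity of $\Delta$, for small $\tau\ne0$ the level $Z_\tau=Z\cap\{g^t_1=\tau\}$ is the interior of a non singular fiber of our family.

\step{Step 2. The vanishing sphere is not homologous to zero modulo 2.}
The argument is the one which excludes separating vanishing cycles in spin Lefschetz fibrations. Choose coordinates on $Z$ at the critical point with $g_1^t=v_0^2+\dots+v_n^2$. For small $\delta>0$ and $0\le\theta\le\pi/2$ put
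$$E_\theta=\{e^{i\theta}v:\ v\in{\bf R}^{n+1},\ |v|^2\le\delta\},\qquad\sigma_\theta=\partial E_\theta\subset Z_{\delta e^{2i\theta}} .$$
We use chains modulo 2. Suppose that $\sigma_0=\partial b$ for a chain $b$ in $Z_\delta$. The chain $b+\bigcup_\theta\sigma_\theta$ lies over a half circle and has boundary $\sigma_{\pi/2}$. The family is trivial over this half circle, so this chain differs by a boundary from a chain $b'$ in $Z_{-\delta}$. Using the chain $\bigcup_\theta E_\theta$, we see that the cycles $E_0+b$ and $E_{\pi/2}+b'$ are homologous in $Z$.

These two cycles lie over $[0,\delta]$ and $[-\delta,0]$ respectively. They meet only at $v=0$, and there they are transversal. We have found a class in $H_{n+1}(Z,\ZZ/2)$ with self-intersection 1. It is carried by a compact submanifold of $Z$ of codimension zero, whose double is closed and stably parallelizable. By Wu's formula, all self-intersections modulo 2 in the middle homology of such a manifold vanish. This is a contradiction.

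\step{Step 3. End of the proof of the proposition.}
The sphere $\sigma_0$ bounds the disk $E_0\subset F(M)$. The set of $t'\in T$ with $(t',\eta)\notin\Delta$ is connected and contains $0$, and all the fibers over it lie in $F(M)$. Transporting $\sigma_0$ along a path in this set, we obtain a sphere in $F(A)$ which is null-homotopic in $F(M)$ and non zero in $H_n(F(A),\ZZ/2)$. By the Andreotti--Frankel theorem $F(A)$ has the homotopy type of an $n$-dimensional complex. So $H_n(F(A),\ZZ)$ is torsion free, and the class of the sphere has infinite order. \epf

\noindent{\it Proof of theorem \ref{main}(b).} Use (II) and a stratification compatible with $A$ and with the components of $\Sigma(g)$. The strata which are open in $\Sigma(g)$ and lie in $\Sigma_0$ form a dense open subset of $\Sigma_0$. Let $x$ be a point of such a stratum $S$, and let $s=\dim S=n-k$. We have $x\in V$ because $\Sigma\subset X$. Move the origin to $x$. The map in question is $k$-connected by part (a).

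Choose linear forms $\ell=(\ell_1,\dots,\ell_s)$ which are coordinates on $S$ at $x$, and put $C=A\cap\ell^{-1}(0)$. By Whitney's condition (a), $\ell$ is a submersion on all strata near $x$. The proof of lemma \ref{bertini} then gives $\Sigma(g,\ell)\subset\Sigma(g)\cap C=\{x\}$. Also $x\in\Sigma(g,\ell)$, since $x\in\Sigma(g)$. So proposition \ref{sphere} provides a $k$-sphere in $F(C)$ which is null-homotopic in $F(M)$ and has infinite order in $H_k(F(C),\ZZ)$.

By Thom's first isotopy lemma, near $x$ the pair $(A,A\cap V)$ is the product of $(C,C\cap V)$ and a ball. Hence $U(C)\subset U(A)$ is a homotopy equivalence, and so is $F(C)\subset F(A)$. Thus the sphere has infinite order in $H_k(F(A),\ZZ)$. It follows that $F(A)\subset F(M)$ is not $(k+1)$-connected. For $k\ge1$ the sphere gives the required element of $\pi_k(F(A))\subset\pi_k(U(A))$. \epf

\section{Homotopy type of the Milnor fiber.}\label{bouq}

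\begin{prop}\label{wedge}
Suppose that $\Sigma(g)\subset\{0\}$, that $n,c\ge1$, and that $F(M)$ is connected. Then $F(A(g))$ is homotopy equivalent to a wedge of $F(A(l))$ and finitely many $n$-spheres, where $l$ is a generic $c$-tuple of linear forms.
\end{prop}

\step{Step 1. Let $\ell$ be a linear form with $\Sigma(g,\ell)\subset\{0\}$ and let $g^\tau=(g_1+\tau\ell,g_2,\dots,g_c)$. For small $\tau$ the germ $\Sigma(g^\tau)$ lies in $\{0\}$, and $F(A(g))\simeq F(A(g^\tau))\vee\bigvee S^n$.}
We choose $\epsilon,\tau,\epsilon',\delta,\eta$ in this order, each sufficiently small. The radius $\epsilon$ is chosen for the tuples $g$ and $(g,\ell)$. By lemma \ref{regular}(iii), the set $\Sigma(g^\tau)\cap B_\epsilon$ is finite and $P=P(g^\tau,\eta)$ is diffeomorphic to $F(A(g))$. The radius $\epsilon'<\epsilon$ is chosen for $g^\tau$ and $(g^\tau,\ell)$, so that $P'=P\cap B_{\epsilon'}$ is the Milnor fiber $F(A(g^\tau))$. Note that $(g^\tau,\ell)$ and $(g,\ell)$ have the same zero set, the same characteristic locus and the same regular points. By lemma \ref{boundary}, the pluriharmonic function $\psi=\log|\ell|^2$ satisfies $(*)$ on the boundaries of both $P$ and $P'$. Put
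$$Q=P\cap\{|\ell|\le\delta\},\qquad Q'=P'\cap\{|\ell|\le\delta\}.$$

All points of $A(g^\tau,\ell)$ in $K=\{\epsilon'\le|x|\le\epsilon\}$ are regular. Apply lemma \ref{regular}(ii) to the perturbations $(g^\tau,\ell-{\rm const})$. It shows that $d\ell$ and $\partial\rho$ are independent on $P$ at the points of $Q\cap K$. So $(\ell,\rho)$ makes $Q\cap K$ a trivial fibration over the product of a disk and an interval, and $Q'$ is a deformation retract of $Q$.

Next, $\ell$ has no critical points on $P'\cap\{|\ell|\ge\delta\}$. Otherwise, letting $\eta\to0$, we find a point $x\in A(g^\tau)\cap V\cap B_{\epsilon'}$ with $\ell(x)\ne0$ and a non trivial combination $a\cdot dg^\tau+b\,d\ell\in\Lambda_x$. Restriction to the stratum and (\ref{arc}) give $b=0$. So $x\in\Sigma(g^\tau)$, which is impossible in $B_{\epsilon'}-\{0\}$.

By lemma \ref{morse}, therefore, $Q'\subset P'$ is a homotopy equivalence, and $P$ is obtained from $Q$ by attaching $n$-cells. In particular $Q\simeq F(A(g^\tau))$. By step 1 of section \ref{conn}, applied to $g^\tau$, the inclusion $Q\subset F(M)$ is $n$-connected. The attaching maps $S^{n-1}\to Q$ are null-homotopic in $P\subset F(M)$, and hence in $Q$. Since $Q$ is connected, $P\simeq Q\vee\bigvee S^n$.

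\step{Step 2. There is a non empty Zariski open set $\Omega$ of $c$-tuples of linear forms such that the manifolds $F(A(g'))$ with $g'(0)=0$ and $dg'(0)\in\Omega$ are all diffeomorphic.}
Here we fix one stratification as in lemma \ref{thom}, independent of $g'$. Let $R\subset\PP^{N-1}\times\check\PP^{N-1}$ be the set of limits of pairs $([x],[\xi])$, where $0\ne x\to0$ and $\xi\ne0$ is conormal to the stratum at $x$. The projectivized conormal bundles of the strata have dimension $N-1$, so $R$ is algebraic of dimension at most $N-2$. By Whitney's condition (b), $R$ lies in the incidence variety $I=\{([v],[\xi]):\xi(v)=0\}$. This variety has dimension $2N-3$ and is homogeneous under $GL_N$.

For a tuple $l$ of rank $c$, the subvariety $I_l=\PP({\rm Ker}\,l)\times\PP\langle l_1,\dots,l_c\rangle$ of $I$ has dimension $N-2$. By Kleiman's theorem \cite{Kleiman}, its general translate misses $R$. Let $\Omega$ be the set of $l$ of rank $c$ with $I_l\cap R=\emptyset$.

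Let $g^0,g^1$ have linear parts in $\Omega$, and put $g^t=(1-t)g^0+tg^1$. Then $l=dg^{t_0}(0)\in\Omega$ for all $t_0\in\CC$ outside of a finite set. Fix such $t_0$. We claim that if $(x,t)$ is close to $(0,t_0)$ and $0\ne x\in A(g^t)$, then $dg_1^t,\dots,dg^t_c,\partial\rho$ are independent on the stratum through $x$.

If not, the curve selection lemma gives a real analytic arc $(x(\theta),t(\theta))$ of counterexamples, which starts at $(0,t_0)$ and has $x(\theta)$ in one stratum $S$ for $\theta>0$. Along this arc there are forms
$$\xi=a\cdot dg^t+\lambda\,\partial\rho/|x|,\qquad|a|+|\lambda|=1,$$
conormal to $S$. Differentiating $g^t(x)=0$, we obtain $dg^t(\dot x)=O(|x|)=o(|\dot x|)$. On the other hand $|\partial\rho(\dot x)|/|x|\sim|\dot x|$. Since $\xi(\dot x)=0$, it follows that $\lambda\to0$. So $\xi$ accumulates at a non zero element of $\langle l_1,\dots,l_c\rangle$, while $[x]$ tends to a line in ${\rm Ker}\,l$. This contradicts $I_l\cap R=\emptyset$ and proves the claim.

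We have $\dim\Sing M\le c$, because $A(g)\cap\Sing M\subset\{0\}$. So the points $x$ in the claim lie in $M^\circ$, and by lemma \ref{thom} they are regular for $g^t$. Lemma \ref{regular}(iii) now shows that, for a fixed $\epsilon$, for $t$ near $t_0$ and for small $\eta$,
$$F(A(g^t))\cong P(g^t,\eta)\cong F(A(g^{t_0})).$$
The set of admissible $t_0$ is connected, so $F(A(g^0))\cong F(A(g^1))$.

\step{Step 3. End of the proof.}
Let $\Phi(l_1,\dots,l_c)$ be a non zero polynomial vanishing outside of $\Omega$. By lemma \ref{bertini}, the forms $\tau\ell$ allowed in step 1 are Zariski dense among all linear forms. So we can choose $\tau\ell$ with $\Phi(dg_1(0)+\tau\ell,\cdot,\dots,\cdot)\not\equiv0$. Repeat this with the second equation of the new tuple, and so on. After $c$ steps we have a tuple $g'$ with $dg'(0)\in\Omega$ and $F(A(g))\simeq F(A(g'))\vee\bigvee S^n$. By step 2, $F(A(g'))\cong F(A(l))$ for any $l\in\Omega$. \epf

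\noindent{\it End of the proofs of theorems \ref{main} and \ref{anyY}.} In case (I), with $Y$ irreducible, $F(M)\simeq(B_\epsilon\cap Y^\circ)\times F_h$ is connected. A generic $A(l)$ is the graph of $L|Y$ for a generic linear map $L$. This gives the second part of theorem \ref{anyY}.

In case (II), $F(M)\simeq F_h$ is connected and $A(l)$ is a generic $(n+1)$-dimensional subspace of $\CC^q\times\CC^p$. Its projection to $\CC^p$ is a generic linear map $L$, and we obtain the decomposition in theorem \ref{main}(c). If $p\le n+1$, then $L$ is onto, so $F_{h\circ L}\simeq F_h$ and $\mu=b_n(F_f)-b_n(F_h)$. If $\Sigma$ is empty, then $\mu=0$ by part (a). If $\Sigma=\{0\}$, then $H_n(F_f)\to H_n(F_h)$ is onto by part (a) and has a kernel of positive rank by proposition \ref{sphere}. So $\mu>0$. \epf

\section{Examples and Remarks}

\begin{exam}{\bf Isolated non-normal crossings.} \rm
Let $D_i=\{f_i=0\}\subset\CC^{n+1}$, $1\le i\le r$, be smooth and transversal away from the origin, and let $f=\prod f_i$. For $1\le|J|\le n+1$ the intersection $D_J=\bigcap_{i\in J}D_i$ is an isolated complete intersection singularity. Let $\mu_J$ be its Milnor number. By theorem \ref{main}(c), $F_f$ is a wedge of the Milnor fiber of $r$ generic hyperplanes and of $\mu$ spheres. We claim that
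$$\mu=\sum_{1\le|J|\le n+1}|J|\,\mu_J .$$
By lemma \ref{regular}(iii), $F_f$ is diffeomorphic to a level of $\prod(f_i-t_i)$ close to the zero level, where $t$ is small and generic. The zero level is a normal crossing divisor. By A'Campo's argument \cite{AC}, $\chi(F_f)$ is the Euler characteristic of its smooth part. The intersections of its components are the Milnor fibers of the $D_J$, so
$$\chi(F_f)=\sum_{1\le|J|\le n+1}(-1)^{|J|-1}|J|\,\bigl(1+(-1)^{n+1-|J|}\mu_J\bigr).$$
For generic hyperplanes all $\mu_J$ vanish, and the claim follows by subtraction. In particular, for $r\le n+1$ we get $F_f\simeq(S^1)^{r-1}\vee\bigvee_1^\mu S^n$. If also $n\ge2$, the homotopy module $\pi_n(U_f)$ of \cite{Lib} is free of rank $\mu$ over the subring $\ZZ[\pi_1(F_f)]=\ZZ[\ZZ^{r-1}]$ of $\ZZ[\ZZ^r]$.

Now replace $\CC^{n+1}$ by any irreducible isolated singularity $Y$ of dimension $n+1\ge3$, with link $K_Y$. Theorem \ref{anyY} gives
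$$\pi_1(U_f)=\pi_1(K_Y)\times\ZZ^r,\qquad\pi_k(U_f)=\pi_k(K_Y)\quad{\rm for}\ \ 2\le k<n .$$
Thus the central extension of \cite[Theorem 2.1]{DL} is a direct product.
\end{exam}

\begin{exam}{\bf Aspherical models and nonlinear arrangements.} \rm
In theorem \ref{main} suppose that $n\ge2$, $\Sigma=\{0\}$ and $U_h$ is a $K(\pi,1)$. Then $\pi_1(U_f)=\pi$. The universal cover of $U_f$ is $(n-1)$-connected and has the homotopy type of an $n$-dimensional complex. So it is a wedge of $n$-spheres, and by part (b) it is not contractible. This applies to all plane curve germs $h$, and to the discriminant of polynomials in one variable, where $\pi$ is the braid group.

Let $h$ define any central hyperplane arrangement, and let $\phi$ be transversal to its edges off the origin. In \cite[Theorem 3.1]{DL} it is shown that $U_f\to U_h$ is bijective on $H_k$ for $k<n$ and surjective on $H_n$. By theorem \ref{main}(a) the same holds for the homotopy groups, and hence for homology with coefficients in any local system on $U_h$.
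\end{exam}

\begin{exam}{\bf Determinants and resultants.} \rm
Let $\phi$ be an $m\times m$ matrix of germs on $\CC^{n+1}$, vanishing at $0$ and transversal to the rank strata off the origin, and let $f=\det\phi$. Then $\pi_k(U_f)=\pi_k(GL_m(\CC))$ for $k<n$. For $1\le k<\min(n,2m)$ this is $\ZZ$ if $k$ is odd and zero if $k$ is even. If $m^2\le n+1$, then $F_f\simeq SU(m)\vee\bigvee S^n$.

If $h$ is the resultant of two monic polynomials of degree $d$ and $\Sigma\subset\{0\}$, then theorem \ref{main}(a) and Segal's theorem \cite{Segal} give $\pi_k(U_f)=\pi_{k+2}(S^2)$ for $1\le k<\min(n,d)$.
\end{exam}

\begin{rem}{\bf Theorem \ref{main}(b) can fail at special points of $\Sigma$.} \rm
Let $h=z_1z_2$ and $\phi=(x,\ xy+v_1^2+\dots+v_{n-1}^2)$, with $n\ge2$. Then $\Sigma$ is the $y$-axis. The map $(\phi,v)$ identifies the complement to the cone $X$ with $(\CC^*)^2\times\CC^{n-1}$. So at the origin $U_f\to U_h$ is a homotopy equivalence.
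\end{rem}

\begin{rem}{\bf Theorem \ref{main} requires a complete intersection.} \rm
Let $Y$ be the cone of $2\times n$ matrices of rank at most one, with $n\ge3$. Let $h=z$ and $\phi=y_{11}+y_{22}$. Then $\dim Y=n+1$ and $\Sigma=\{0\}$. The map $Y^\circ\to\PP^1$ sending a matrix to its image has fiber $\CC^n-0$, and its restriction to $\{\phi=1\}$ has fiber $\CC^{n-1}$. Hence $\pi_2(U_f)=\ZZ$, so the factor $Y^\circ$ in theorem \ref{anyY} cannot be omitted. Moreover the map in that theorem is here $(2n-2)$-connected, and $2n-2\ge n+1$. So part (b) does not extend to arbitrary $Y$.
\end{rem}

\end{document}
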